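\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\FDs{{\cal F}_{D^*}}
\def\erfc{\mathop{\rm erfc}}
\def\bk{{\bf k}}
\def\bn{{\bf n}}
\def\bsig{\boldsymbol{\sigma}}
\begin{document}

\title{$|V_{cb}|$ from $\bar B\to D^*\ell\bar\nu$: \\
  Threshold Corrections to the Lattice Double Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}

Because the $D^*$ lies at the $D\pi$ threshold, the lattice double ratio for
$\FDs(1)$ at the physical pion mass has corrections that fall only as
$t^{-1/2}$ in Euclidean time and as $1/L$ in the box size.  Both are derived
model independently, and their coefficients are fixed by the $D^*$ width.
Dividing them out leaves errors of order $t^{-3/2}$ and $L^{-3}$.  The full
one-loop chiral correction is also given.  At present time separations the
effect on $|V_{cb}|$ is about 1.6\%, as large as the total lattice error.

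\end{abstract}

\section{Introduction}

Experiments on $\bar B\to D^*\ell\bar\nu$ measure the product
$|V_{cb}|\,\FDs(1)$, where $\FDs(1)$ is the form factor at zero recoil.  In his
1999 review, Ligeti~\cite{Ligeti} used $\FDs(1)=0.91\pm0.05$ and singled out
lattice double ratios~\cite{double} as the best hope for improvement.  That
method has since given $\FDs(1)=0.906(4)(12)$~\cite{FNAL14}, and three groups
have results at nonzero recoil~\cite{FNAL21,others}.  The exclusive value of
$|V_{cb}|$ is still $2$--$3\sigma$ below the inclusive one.  The next
calculations rely on simulations at the physical pion mass to reduce the error
further~\cite{Vaquero}.

These calculations treat the $D^*$ as an isolated state, so that the effects of
a finite Euclidean time $t$ and a finite box size $L$ are exponentially small.
This fails at the physical pion mass, where the $D^*$ is only
$Q=m_{D^*}-m_D-m_\pi\simeq6\,$MeV above threshold.  We show that for $Q\to0$
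the double ratio $R$ behaves as
\begin{equation}\label{main}
\frac{\sqrt R}{\FDs(1)}-1\simeq
\begin{cases}
 1.6\%\times(1\,{\rm fm}/t)^{1/2}\,, & L=\infty\,,\\[2pt]
 0.9\%\times(5.6\,{\rm fm}/L)\,, & t=\infty\,,
\end{cases}
\end{equation}
where $2t$ is the source--sink separation.  Section~2 derives the function of
$t$, $L$ and $Q$ that contains these limits, without a chiral or heavy quark
expansion.  Section~3 treats short times, and any recoil, in chiral
perturbation theory.  We work in continuum QCD with isospin symmetry.

\section{Threshold expansion}

A $D\pi$ pair with relative momentum $p$ has energy $p^2/2\mu$ above threshold,
where $\mu$ is the reduced mass.  A correlator of length $t$ cannot tell such a
pair from the $D^*$ if $p\lesssim\sqrt{\mu/t}$.  The $P$-wave factor $p^2$ and
the squared energy denominator give these pairs a weight
$d^3p\,p^2/p^4\propto dp$.  Their effect is therefore linear in $\sqrt{\mu/t}$,
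or in $1/L$ if the box sets the resolution.  It survives when the $D^*$ width
vanishes at $Q=0$, so the usual narrow width argument~\cite{BH} does not apply.

The double ratio is
\begin{equation}\label{Rdef}
R(t)=\frac{C^{B\to D^*}_{A_j}(t,t)\;C^{D^*\to B}_{A_j}(t,t)}
          {C^{D^*\to D^*}_{V_0}(t,t)\;C^{B\to B}_{V_0}(t,t)}\,,
\end{equation}
with all momenta zero and each current a time $t$ from both source and sink.
The vector charges are conserved, so the denominator is a product of two-point
functions of length $2t$.  Let $|O\rangle$ be the state made by the $D^*$
interpolating operator, and let
$|J\rangle=\int d^3x\,\bar c\gamma_j\gamma_5b\,|B\rangle$ with
$\langle B|B\rangle=1$.  The $B$ channel has a gap, so up to terms exponentially
small in $t$,
\begin{equation}\label{RC}
R(t)=\frac{C_{OJ}(t)^2}{C_{OO}(2t)}\,,\qquad
C_{ab}(t)=\langle a|e^{-Ht}|b\rangle\,.
\end{equation}

We need two standard inputs.  The first is the effective range expansion
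together with Watson's theorem~\cite{Watson}.  Write $x=p^2$ and
$E(x)=\sqrt{m_D^2+x}+\sqrt{m_\pi^2+x}$, and let $\delta_1$ be the isospin $1/2$,
$P$-wave $D\pi$ phase shift.  Then $K(x)=p^3\cot\delta_1$ is real analytic in a
disk around $x=0$.  The radius of this disk is set by $m_\pi^2$ and stays finite
as $Q\to0$.  The $D^*$ is a simple zero of $K$ at $x_0=p_0^2\geq0$.  Define
\begin{equation}
M=E(x_0)\,,\qquad \frac1{2\mu}=E'(x_0)\,,\qquad \frac1\lambda=-K'(x_0)\,.
\end{equation}
In the elastic region the spectral density of $C_{ab}$ with respect to $x$ is
\begin{equation}\label{rho}
\rho_{ab}(x)=\frac{A_a(x)A_b(x)}{\pi}\,{\rm Im}\,G(x+i0)\,,\qquad
G(x)=\frac1{\lambda\,[K(x)-\Sigma(x)]}\,,
\end{equation}
where $\Sigma(x)=(-x)^{3/2}$, which equals $ip^3$ above the cut.  For operators
of fixed spatial size the production amplitudes $A_a$ are real analytic in the
same disk.  We write $Z_a=A_a(x_0)$.

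The second input is the finite volume formalism of L\"uscher and of Lellouch and
L\"uscher~\cite{Luscher,LL,BH}.  In a periodic box the elastic levels are the
poles of $A_aA_b\,G$, and their weights in $C_{ab}$ are its residues in $s=-x$,
provided $\Sigma$ is replaced by
\begin{equation}\label{SigmaL}
\Sigma_L=\frac{2x}{\sqrt\pi L}\,{\cal Z}_{00}\Big(1;\frac{xL^2}{4\pi^2}\Big)
 =s^{3/2}-s\sum_{\bn\neq0}\frac{e^{-|\bn|L\sqrt s}}{|\bn|L}\,.
\end{equation}
Here ${\cal Z}_{00}$ is L\"uscher's zeta function, $\bn\in\mathbb Z^3$, and the
second form holds for ${\rm Re}\sqrt s>0$.  This neglects terms exponentially
small in $m_\pi L$ and partial waves with $l\geq3$, which are beyond the order
needed here.

The length $\lambda$ is known from experiment.  The resonance pole of $G$ is at
$x\simeq x_0-i\lambda p_0^3$, so the width is $\Gamma=\lambda p_0^3/\mu$.  We use
$\Gamma=\frac32\,\Gamma(D^{*+}\to D^0\pi^+)$, with total width
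$83.4\pm1.8\,$keV, branching fraction $67.7\%$ and
$p_0=39.35\,$MeV~\cite{PDG}.  This gives $\mu=135\,$MeV and
\begin{equation}\label{lambda}
\gamma\equiv\frac{\Gamma}{p_0^3}=(1.39\pm0.03)\,{\rm GeV}^{-2}\,,\qquad
\lambda=\gamma\mu=(0.037\pm0.001)\,{\rm fm}\,.
\end{equation}
To first order in $\lambda p_0=0.007$, the residue at the pole differs from
$Z_aZ_b$ by a phase.  We may therefore take $\FDs(1)=|Z_J|$, which agrees with
the pole definition to about $10^{-4}$.

Our main result concerns large $\tau=t/2\mu$, with $L^2/\tau$ and $x_0\tau$ held
fixed ($L=\infty$ is allowed).  In this limit
\begin{equation}\label{univ}
C_{ab}(t)=e^{-Mt}\Big[Z_aZ_b\,h(\tau)+O(\tau^{-3/2})\Big]\,,\qquad
h=1+\lambda H_1+\lambda^2H_2\,,
\end{equation}
where the $H_n$ are inverse Laplace transforms that do not depend on $a$ or $b$,
\begin{equation}\label{Hn}
H_n(\tau)=\int\frac{ds}{2\pi i}\,e^{(s+x_0)\tau}\,
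  \frac{\Sigma_L(-s)^n}{(s+x_0)^{n+1}}\,.
\end{equation}
Inserting Eq.~(\ref{univ}) in Eq.~(\ref{RC}) gives the improved ratio
\begin{equation}\label{improved}
\FDs^2(1)=R(t)\,\frac{h(2\tau)}{h(\tau)^2}+O(t^{-3/2},\,L^{-3})\,.
\end{equation}

To derive Eq.~(\ref{univ}), write the contribution of the states with $x<x_1$ as
\begin{equation}
\oint\frac{ds}{2\pi i}\,A_a(-s)A_b(-s)\,G(-s)\,e^{-E(-s)t}\,,
\end{equation}
where $x_1$ is small but of order $\tau^0$.  Take the contour along the rays
$s=1/\tau+re^{\pm3\pi i/4}$, $r\geq0$, and close it at ${\rm Re}\,x=x_1$, passing
between two levels.  The closing segment and the states above it are
exponentially small relative to $e^{-Mt}$.  On the rays,
\begin{equation}
|s|\geq\frac1{\sqrt2\,\tau}\,,\qquad |s+x_0|\geq\frac{|s|}{\sqrt2}\,,\qquad
{\rm Re}\sqrt s\geq|s|^{1/2}\cos\frac{3\pi}8\,.
\end{equation}
We have $\sum_{\bn\neq0}e^{-y|\bn|}/|\bn|\leq{\rm const}/y^2$ for all $y>0$, and
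$L^2|s|$ is bounded below.  Hence $|\Sigma_L|\leq{\rm const}\,|s|^{3/2}$ and
$|\Sigma_L/K|\leq{\rm const}\,\lambda|s|^{1/2}$, which is less than $1/2$ if
$x_1$ is small enough.  The same bound for real $s>1/\tau$ shows that the
contour misses no level near threshold.

We can thus expand $G=\sum_n(\lambda\Sigma_L)^n/(\lambda K)^{n+1}$ under the
integral.  The $n=0$ term has one pole and gives exactly $Z_aZ_be^{-Mt}$.
Rescaling $s$ by $\tau$ shows that the $n$-th term is of relative order
$\tau^{-n/2}$, and that the terms with $n\geq3$ sum to $O(\tau^{-3/2})$.  For
$n=1,2$ make the replacements
\begin{equation}
A_aA_b\to Z_aZ_b\,,\qquad \lambda K\to s+x_0\,,\qquad
(M-E)\,t\to(s+x_0)\,\tau\,.
\end{equation}
They drop terms of relative order $|s|$ and $|s|^2\tau$, both of which are
$O(1/\tau)$ after the rescaling.  The error is again $O(\tau^{-3/2})$, and what
remains is Eq.~(\ref{univ}).

The function $H_1$ has closed forms in the two cases of most interest.  For
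$L=\infty$, expand $s^{3/2}/(s+x_0)^2$ in $x_0/s$ and use Hankel's integral,
$\int ds\,e^{s\tau}s^{-\nu}/2\pi i=\tau^{\nu-1}/\Gamma(\nu)$.  The series sums to
$(\pi\tau)^{-1/2}\,{}_1F_1(2;\frac12;-x_0\tau)$, and Kummer's transformation
gives
\begin{equation}\label{Hinf}
H_1=\frac{{}_1F_1\big(-\frac32;\frac12;x_0\tau\big)}{\sqrt{\pi\tau}}
   =\frac{1-3x_0\tau+\ldots}{\sqrt{\pi\tau}}\,.
\end{equation}
The next term is a residue, $H_2=-3x_0+3x_0^2\tau-x_0^3\tau^2/2$, and contributes
at the $10^{-4}$ level.  Since $x_0\tau\simeq Qt$,
\begin{equation}\label{tlaw}
\frac{R(t)}{\FDs^2(1)}=1+\lambda\sqrt{\frac{2\mu}{\pi t}}\,
 \Big[\,2-\frac1{\sqrt2}-(6-3\sqrt2)\,Qt+\ldots\Big]\,.
\end{equation}
This is the first line of Eq.~(\ref{main}).  At $t=1\,$fm the physical $Q$
reduces the bracket by 4\%.

For $x_0=0$ and finite $L$, the inverse Laplace transform of $e^{-r\sqrt s}/s$ is
$\erfc(r/2\sqrt\tau)$.  With $\bk=2\pi\bn/L$ this gives
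\begin{align}
H_1&=\frac1{\sqrt{\pi\tau}}
   -\sum_{\bn\neq0}\frac{\erfc(|\bn|L/2\sqrt\tau)}{|\bn|L}\nonumber\\
 &=\frac cL-\frac{4\pi\tau}{L^3}
   +\frac{4\pi}{L^3}\sum_{\bk\neq0}\frac{e^{-k^2\tau}}{k^2}\,.\label{HL}
\end{align}
By Poisson summation both lines have the $\tau$ derivative
$-4\pi L^{-3}\sum_\bk e^{-k^2\tau}$.  Comparing them at $\tau=L^2/4\pi$ fixes
$c=2.8373$, the constant familiar from Ref.~\cite{Luscher}.  The term linear in
$\tau$ is an energy shift and cancels in the ratio, so to first order in
$\lambda$
\begin{equation}\label{Llaw}
\frac{R(t)}{\FDs^2(1)}=1+\frac{c\lambda}{L}
 +\frac{4\pi\lambda}{L^3}\sum_{\bk\neq0}
  \frac{2e^{-k^2\tau}-e^{-2k^2\tau}}{k^2}\,.
\end{equation}
Every term in the sum is positive and decreasing in $\tau$.  Thus $R$ falls
monotonically to a limit that is still too large, by the amount in the second
line of Eq.~(\ref{main}).  Smearing over a fixed radius changes only $Z_O$ at
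this order, and $Z_O$ cancels.  A variational basis with explicit $D\pi$
operators can remove terms of the sum, but it leaves $c\lambda/L$.

As a check, the residue of $A_J^2G$ at the lowest level is
$Z_J^2\,[1-\lambda\Sigma_L'(x_0)]$ to this order.  The known expansion
$\sqrt{4\pi}\,{\cal Z}_{00}(1;q^2)=-1/q^2-8.914+16.53\,q^2+\ldots$~\cite{Luscher}
then gives
\begin{equation}\label{floorQ}
\frac{R(\infty)}{\FDs^2(1)}=1+\frac{\lambda}{\pi L}\,
 \big(8.914-33.06\,q^2+\ldots\big)\,,\qquad q=\frac{p_0L}{2\pi}\,.
\end{equation}
This agrees with Eq.~(\ref{Llaw}), since $8.914/\pi=c$.  At $L=5.6\,$fm the
physical $Q$ reduces the correction by 12\%.

In infinite volume the derivation extends to a $D^*$ with momentum ${\bf P}$ and
recoil $w=\sqrt{1+{\bf P}^2/M^2}$.  The energy becomes $\sqrt{E(x)^2+{\bf P}^2}$,
whose slope in $x$ is $1/(2\mu w)$.  The $S$ wave can now contribute, but its
spectral density is proportional to $p$ and has no nearby pole, so it gives
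$O(t^{-3/2})$.  Every helicity amplitude therefore carries the same factor
$h(\tau/w)$.

The measured rate also includes $D\pi$ pairs near the peak, and the importance of
the $D^*$ tail has been stressed in Ref.~\cite{LLR}.  One must check that this
does not compensate the lattice effect.  The rate with a cut $p<p_c$ above the
peak is proportional to $\int_0^{p_c^2}\rho_{JJ}\,dx$, with smooth kinematic
factors absorbed in $A_J$.  This equals the integral of $A_J^2G/2\pi i$ around
the circle $|s|=p_c^2$.  Expanding as before, with $u=p_0/p_c$, its ratio to
$Z_J^2$ is
\begin{equation}\label{window}
1+\frac{2\lambda p_c}\pi\sum_{n\geq0}\frac{(n+1)\,u^{2n}}{1-2n}
=1+\frac{\lambda p_c}{\pi}\Big[\,2-\frac{u^2}{1-u^2}-3u\,{\rm artanh}\,u\Big]\,.
\end{equation}
Upper limits on $m_{D\pi}-m_D$ between $151$ and $160\,$MeV correspond to $p_c$
between $55$ and $75\,$MeV.  Over this range the correction to the rate runs from
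$-0.3\%$ to $+0.3\%$.  Such windows measure $|V_{cb}|\,\FDs(1)$ to about
$0.15\%$, so there is no compensation.

Power laws in $t$ from two-particle thresholds go back to Maiani and
Testa~\cite{MT}.  Shallow $P$-wave states, and the volume dependence of their
energies, were studied in Refs.~\cite{halo,KLH}.  Gambino, Mannel and
Uraltsev~\cite{GMU} emphasized the role of the $D\pi$ continuum in the zero
recoil sum rule.  To our knowledge, Eqs.~(\ref{univ}) and (\ref{improved}) and
the laws in Eqs.~(\ref{tlaw}) and (\ref{Llaw}) have not been given before.

\section{Chiral expansion}

Present simulations have $m_\pi t<1$.  For example, the physical mass ensembles
of Ref.~\cite{HPQCD17} have source--sink separations of $0.9$--$1.7\,$fm.  The
remainder in Eq.~(\ref{improved}) need not be small there, and $D^*\pi$ and
$B^*\pi$ states also matter.  These effects can be computed for any $m_\pi t$ in
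heavy meson chiral perturbation theory~\cite{HMChPT}.  B\"ar, Broll and
Sommer~\cite{BBS} used this approach for static $B$ mesons, and their results
are now applied to heavy-to-light decays~\cite{DAnna}.  For the double ratio the
static correction vanishes.  The effect comes from the splittings
$\Delta_c=m_{D^*}-m_D$ and $\Delta_b=m_{B^*}-m_B$, which we count as order
$m_\pi$, following Randall and Wise~\cite{RW}.

Take the $B$ at rest and the $D^*$ with recoil $w$ along a lattice axis.  Let
$(\omega,\bk)$ be a pion momentum in the frame of the box, and
$(\omega_*,\bk_*)$ the same momentum in the $D^*$ frame.  The leading interaction
of the charmed meson, per unit proper time, is
\begin{equation}
V=\frac{ig}{2F_\pi}\sum_{\bk,i}\frac{\tau^i\,\bsig\cdot\bk_*}{\sqrt{2\omega L^3}}
 \,\big(\alpha^i_\bk-\alpha^{i\dagger}_\bk\big)\,.
\end{equation}
Here $F_\pi=92\,$MeV, $\alpha^i_\bk$ annihilates a pion, and $\bsig$ and $\tau^i$
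act on the spin and isospin of the light degrees of freedom.  The golden rule
gives $\gamma=g^2/(8\pi F_\pi^2)$, which we use to eliminate $g$.  The one-pion
states have the gaps
\begin{equation}
\epsilon_D=\omega_*-\Delta_c\,,\qquad \epsilon_{D^*}=\omega_*\,,\qquad
\epsilon_{B^*}=\omega+\Delta_b\,,
\end{equation}
again per unit proper time.  The weak current is a matrix $W$, proportional to
the Isgur--Wise function, that acts only on the heavy quark spin.

In time ordered perturbation theory, emission of a pion at any time in an
interval $t$ gives a factor $a$.  Emission followed by reabsorption gives a
factor $b$, where
\begin{equation}
a(\epsilon,t)=\int_0^t dt'\,e^{-\epsilon t'}=\frac{1-e^{-\epsilon t}}\epsilon\,,
\qquad b(\epsilon,t)=\int_0^t dt'\,a(\epsilon,t')\,.
\end{equation}
Let $f$ be a $D^*$ helicity state, let $P_X$ project on $X=D,D^*$, and set
$N_\bk=3\pi\gamma/(\omega L^3)$.  With the tree level exponentials and overlaps
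removed, the one-loop correlators are
\begin{align}
C_B(t)&=1+\sum_\bk N_\bk\,k^2\,b(\epsilon_{B^*},t)\,,\nonumber\\
C_f(t)&=1+\sum_{\bk,X}N_\bk\,
 \langle f|\,\bsig\!\cdot\!\bk_*\,P_X\,\bsig\!\cdot\!\bk_*|f\rangle\,
 b(\epsilon_X,t/w)\,,\nonumber\\
C_{B\to f}(t_c,t_b)&=\langle f|W|B\rangle\,C_f(t_c)\,C_B(t_b)\label{oneloop}\\
&\quad+\sum_{\bk,X}N_\bk\,
 \langle f|\,\bsig\!\cdot\!\bk_*\,P_XW\,\bsig\!\cdot\!\bk\,|B\rangle\,
 a(\epsilon_X,t_c/w)\,a(\epsilon_{B^*},t_b)\,.\nonumber
\end{align}
The last term describes a pion emitted before the weak transition and absorbed
after it.  The ultraviolet divergences are independent of $L$ and at most linear
in the times.  They renormalize the masses, overlaps and form factors.
Equation~(\ref{oneloop}) covers all four $B\to D^*$ form factors, and can be
included in correlator fits without new parameters.

At zero recoil $W$ is a heavy quark Pauli matrix, which commutes with $\bsig$ and
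turns $|B\rangle$ into $|D^*_j\rangle$.  Since
$|\langle D|\sigma_i|D^*_j\rangle|=\delta_{ij}$, both spin factors become
$n_Xk^2/3$ after the sum over directions, with $n_D=1$ and $n_{D^*}=2$.  Using
$2b(\epsilon,t)-b(\epsilon,2t)=-a(\epsilon,t)^2$, the terms in $\ln R$ combine
into a square,
\begin{equation}\label{square}
\begin{split}
\ln R(t)&={\rm const}-\frac{\pi\gamma}{L^3}\sum_\bk\frac{k^2}\omega\,S(\omega,t)\,,\\
S(\omega,t)&=\sum_Xn_X\big[a(\epsilon_X,t)-a(\epsilon_{B^*},t)\big]^2\,.
\end{split}
\end{equation}
Because $\epsilon_X<\epsilon_{B^*}$, each bracket is positive and increasing in
$t$.  At one loop, therefore, $R$ decreases monotonically for every pion mass and
volume.

The form factor is given by the same expression with $L=\infty$ and
$a(\epsilon,t)\to1/\epsilon$.  Writing $S_\infty$ for $S$ after this replacement,
we obtain
\begin{equation}\label{delta}
\begin{split}
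\FDs^2(1)&=R(t)\,e^{-\delta(t,L)}\,,\\
\delta(t,L)&=\pi\gamma\bigg[\int\!\frac{d^3k}{(2\pi)^3}\,\frac{k^2}\omega\,
 S_\infty(\omega)-\frac1{L^3}\sum_\bk\frac{k^2}\omega\,S(\omega,t)\bigg]\,.
\end{split}
\end{equation}
The difference is finite when both terms have the same smooth cutoff.  For
$\Delta_c>m_\pi$ the integral means the real part of its analytic continuation.

The normalization can be checked against Ref.~\cite{RW}.  For $\Delta_b=0$ and
$\omega=m_\pi\cosh\theta$, the loop contributes to $\ln\FDs(1)$ the amount
\begin{equation}
-\frac{\gamma\Delta_c^2}{4\pi}\int
 \frac{\sinh^4\theta\;d\theta}{\cosh^2\theta\,(\cosh\theta-\Delta_c/m_\pi)^2}\,.
\end{equation}
The integrand is $(1+{\rm sech}\,\theta)^2$ at $\Delta_c=m_\pi$ and
$\tanh^4\theta$ at $\Delta_c=0$.  The two integrals differ by $\pi+7/3$, which
reproduces the known value of the loop function at its cusp~\cite{RW,Wise}.  At
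finite $t$, however, $a(\epsilon,t)$ is an entire function of $\epsilon$.  The
ratio $R(t)$ then has no cusp at $m_\pi=\Delta_c$, so it should not be fitted
with a function that has one.

For numerical values take $m_\pi=\Delta_c=140\,$MeV and $\Delta_b=45\,$MeV.  At
fixed $t$ the summand in Eq.~(\ref{delta}) is analytic for
$|{\rm Im}\,\bk|<m_\pi$, so the sum equals its integral up to terms
exponentially small in $m_\pi L$.  With energies in units of $m_\pi$,
\begin{equation}\label{I}
\begin{split}
\delta(t,\infty)&=\frac{\gamma m_\pi^2}{2\pi}\,I(m_\pi t)\,,\\
I(z)&=\int_0^\infty\!d\theta\,\sinh^4\theta\,
 \big[S_\infty(\cosh\theta)-S(\cosh\theta,z)\big]\,,
\end{split}
\end{equation}
where $\gamma m_\pi^2/2\pi=0.00434$.  At large $z$ the integrand tends to
$4(2e^{-z\theta^2/2}-e^{-z\theta^2})$, so $I\to(2-1/\sqrt2)\sqrt{8\pi/z}$.  This
is Eq.~(\ref{tlaw}) with $\mu=m_\pi$, and is an independent check of Sec.~2.

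The integrand is even and analytic in $\theta$, so the trapezoidal rule with step
$1/2$ is ample.  For $z=1/2$ its values at $\theta=0,\,0.5,\ldots,3.5$ are
$4.000$, $3.768$, $3.267$, $2.677$, $1.890$, $0.895$, $0.193$ and $0.011$.
Evaluating the other cases in the same way gives
\begin{center}
\begin{tabular}{ccccc}
\hline
$m_\pi t$ & $2t$ (fm) & $I$ & $\delta/2$ & Eq.~(\ref{main})\\
\hline
$0.5$ & $1.4$ & $7.35$ & $1.6\%$ & $1.9\%$\\
$1$   & $2.8$ & $5.82$ & $1.3\%$ & $1.3\%$\\
$2$   & $5.6$ & $4.37$ & $0.9\%$ & $0.9\%$\\
\hline
\end{tabular}
\end{center}
where $\delta/2$ is the fractional excess of $\sqrt R$ over $\FDs(1)$.  Doubling
the separation from $1.4\,$fm moves $\sqrt R$ by only $0.3\%$, and at fixed $t$
the dependence on $L$ is exponentially small.  The usual tests for a plateau and
for volume independence can thus both be passed while the result is more than 1\%
too high.  The effect is much smaller for heavier pions.  With $m_\pi=280\,$MeV
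and the same $\gamma$ and splittings, $\delta/2=0.3\%$ at $2t=1.4\,$fm.

For $t\to\infty$ at fixed $L$, and again $\Delta_c=m_\pi$, the summand is
\begin{equation}
\frac{k^2}\omega\,S_\infty=\frac{4m_\pi}{k^2}-\frac4{m_\pi+\Delta_b}+O(k^2)\,,
\end{equation}
and the $\bk=0$ term is absent.  For the pole term, the integral minus the sum is
$4m_\pi\,c/(4\pi L)$, as follows from Eq.~(\ref{HL}) at $\tau\to0$.  The rest is
analytic, so only its missing $\bk=0$ term contributes a power of $L$.  Up to
exponentially small terms,
\begin{equation}\label{floor}
\delta(\infty,L)=\frac{c\,\gamma m_\pi}L-\frac{4\pi\gamma}{(m_\pi+\Delta_b)L^3}\,.
\end{equation}
The first term agrees with Eq.~(\ref{Llaw}).  At $m_\pi L=4$ this gives
$\delta/2=0.76\%$, which the physical $Q$ lowers by about $0.1\%$ according to
Eq.~(\ref{floorQ}).

The closest earlier calculation is that of Laiho and Van de Water~\cite{LVdW}.
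Using the method of Ref.~\cite{AL}, they evaluated the one-loop volume correction
at $t=\infty$ as a truncated sum over periodic images.  They found about
$10^{-4}$ for the pion masses then in use, and their formulae were later applied
to physical mass staggered ensembles~\cite{HPQCD17}.  The one-loop $1/L$ term is
implicit in the untruncated expression.  By Eq.~(\ref{SigmaL}), however, the
images fall off with the binding momentum, so no truncation is adequate at
threshold.  Reference~\cite{FNAL21} anticipated some increase near the cusp, but
assigned no finite volume error.

The main uncertainty in Eq.~(\ref{delta}) is from higher orders in the chiral
expansion.  The interpolating operators acquire a one-pion term~\cite{BBS}, which
multiplies the source state by $1-\beta V$ for some length $\beta$.  For equal
smearing, heavy quark symmetry makes $\beta$ the same for the $B$ and the $D^*$.
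The one-pion amplitude becomes
$a(\epsilon,t)+\beta e^{-\epsilon t}=a(\epsilon,t+\beta)+O(\beta^2)$, so this term
only shifts $t$.  A shift of $0.2\,$fm changes $\delta/2$ by about $0.1\%$.  We
have not computed the other corrections.  The mean pion energy in Eq.~(\ref{I})
is about $310\,$MeV at $z=1/2$, so power counting in $\omega/4\pi F_\pi$ suggests
a 30\% uncertainty in $\delta$.  This is an estimate and not a bound.

\section{Conclusions}

At the physical pion mass the double ratio for $\FDs(1)$ has corrections of order
$t^{-1/2}$ and $1/L$.  Their form follows from unitarity and analyticity at the
$D\pi$ threshold, and their size follows from the $D^*$ width.
Equation~(\ref{improved}) removes them model independently at large $t$, and
Eqs.~(\ref{oneloop}) and (\ref{delta}) do so at one loop for the times now
accessible.  Suppose $|V_{cb}|_{\rm raw}$ is obtained by identifying $\sqrt R$
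with $\FDs(1)$, in the continuum at the physical pion mass and a separation of
$1.4\,$fm.  Then
\begin{equation}\label{final}
|V_{cb}|=(1.016\pm0.005)\,|V_{cb}|_{\rm raw}\,,
\end{equation}
where the error is the power counting estimate above.  The shift is about
$0.6\times10^{-3}$, toward the inclusive value.  Even if the lowest level is
isolated exactly, about $0.7\%$ remains at $m_\pi L=4$.

We do not quote a new average for $|V_{cb}|$, because Eq.~(\ref{final}) cannot be
applied directly to the published form factors.  Those rely on heavier pions or
on staggered pions with split masses, obtain much of the cusp from a fit
function, and model excited states in various ways.  Their bias should be
smaller, and finding it requires refitting the correlators with the actual pion
spectrum.  The full correction applies as simulations approach the physical point
and the continuum limit, and it must be included to reach $|V_{cb}|$ at the 1\%
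level.

The prediction can be tested by adding $D\pi$ operators to the $D^*$ basis.  At
$m_\pi L=4$ this should lower $\sqrt R$ by nearly 1\% from its value at a
separation of $1.4\,$fm.  No comparable shift is expected in $B\to D$ or
$B_s\to D_s^*$, which have no nearby threshold in the isospin limit.

\end{document}
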